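\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\HHH}{H}
\DeclareMathOperator{\hhh}{h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\title{On the unirationality of moduli spaces of\\
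four-pointed curves of genus $12$ and $13$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that $\cM_{g,n}$ is unirational for $g=12,13$ and
$n\leq 4$, by writing the general curve as a degeneracy locus in $\PP^3$ and
imposing the marked points as linear conditions. This recovers a theorem of
Keneshlou and Tanturri and adds the case $\cM_{13,4}$. One argument covers
both genera, and it uses neither liaison nor a computer.
\end{abstract}

\section{Introduction}

It is a classical problem to decide when the general complex curve of genus
$g$ can be written down in terms of free parameters, that is, when the moduli
space $\cM_g$ is unirational. Severi knew that this is possible for
$g\leq 10$. Sernesi \cite{Sernesi} added genus $12$, Chang and Ran
\cite{ChangRan} the genera $11$ and $13$, and Verra \cite{Verra} genus $14$.
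In the opposite direction, $\overline{\cM}_g$ is of general type for
$g\geq 24$ \cite{HarrisMumford,EisenbudHarrisKodaira}.

The same problem arises for the moduli space $\cM_{g,n}$ of smooth curves
with $n$ ordered points. For a fixed $g\geq 4$ it is of general type when $n$
is large \cite{Logan}, and one would like to know how many points can be
marked before unirationality is lost. Ballico, Casnati and Fontanari
\cite{BCF} showed that $\cM_{12,1}$ is unirational. Keneshlou and Tanturri
\cite[Theorem 1.1]{KT} extended this to $\cM_{12,n}$ for $n\leq 4$ and to
$\cM_{13,n}$ for $n\leq 3$.

Their proof uses a separate liaison construction for each genus. In genus
$12$ it starts from Gei\ss' unirational family of curves in
$\PP^1\times\PP^2$ \cite{Geiss}. In genus $13$ it starts from the
unirationality of the moduli space of curves of genus $10$ with six unordered
points \cite{Barros}. In both cases the required genericity statements are
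checked on examples with Macaulay2.

\subsection*{Main contributions}

The purpose of this note is to prove the following statement by a single
direct argument.

\begin{theorem}\label{main}
The spaces $\cM_{12,n}$ and $\cM_{13,n}$ are unirational for $n\leq 4$.
\end{theorem}

This contains \cite[Theorem 1.1]{KT}. To our knowledge, $\cM_{13,4}$ was
previously known only to be uniruled, by work of Agostini and Barros
\cite{AgostiniBarros}.

The idea is the following. A general curve of genus $g\in\{12,13\}$, embedded
in $\PP^3$ with degree $g$, is the locus where three sections of a vector
bundle of rank $4$ become dependent. Passing through a point $p$ is not a
linear condition on the sections, but it becomes linear once we prescribe
\emph{which} combination of them vanishes at $p$. It then suffices to show
that four points impose independent conditions. We deduce this from
B\'ezout's theorem, applied to two quintics containing the curve.

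The vector bundles and their description by matrices of linear forms are due
to Chang and Ran \cite{ChangRan}, who used them for curves without marked
points; see also the account by Anghel, Coand\u{a} and Manolache
\cite[\S1]{ACM}. We derive what we need of this description in Section
\ref{sec:CR}. Recording a kernel vector is the usual way of resolving a
determinantal locus. Our contribution is to use it for marking points, in
Sections \ref{sec:points} and \ref{sec:end}. No unirationality result is
assumed. Apart from textbook material, we rely only on the classical theorems
about general curves stated in Section \ref{sec:BN}.

\section{Preliminaries}

We work over $\CC$. Throughout, $g\in\{12,13\}$ and $\cO=\cO_{\PP^3}$. The
fibre $\mathcal{F}\otimes\CC(p)$ of a sheaf $\mathcal{F}$ at a point $p$ is
denoted by $\mathcal{F}|_p$.

\subsection{Brill--Noether theory}\label{sec:BN}

Let $\rho(g,r,d)=g-(r+1)(g-d+r)$, where $g-d+r\geq 0$. A general curve $C$ of
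genus $g$ has the following properties.
\begin{itemize}[leftmargin=12pt]
\item It carries a $g^r_d$ if and only if $\rho(g,r,d)\geq 0$ (the
Brill--Noether theorem, see \cite[Chapter V]{ACGH}).
\item For every line bundle $L$, the multiplication map
$\HHH^0(L)\otimes\HHH^0(\omega_C\otimes L^{-1})\to\HHH^0(\omega_C)$ is
injective (the Gieseker--Petri theorem \cite{Gieseker}).
\item If $\rho(g,3,d)\geq 0$, a general $g^3_d$ embeds $C$ in $\PP^3$
\cite{EisenbudHarrisDivisors}, and each restriction map
$\HHH^0(\cO(k))\to\HHH^0(\cO_C(k))$ is injective or surjective (the maximal
rank theorem for space curves, due to Ballico and Ellia \cite{BallicoEllia};
another proof is given in \cite{Larson}).
\end{itemize}

Since $\rho(g,3,g)=g-12\geq 0$, we may embed $C$ by a general $g^3_g$.
\emph{From now on, $C\subset\PP^3$ denotes a curve obtained in this way.} It
satisfies:
\begin{enumerate}[label=(\alph*)]
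\item\label{a} $\hhh^0(\cO_C(1))=4$, and $\omega_C(-1)$ is globally generated
with $\hhh^0(\omega_C(-1))=3$;
\item\label{b} the map
$\HHH^0(\cO(1))\otimes\HHH^0(\omega_C(-1))\to\HHH^0(\omega_C)$ is injective;
\item\label{c} $\HHH^0(\cI_C(4))=0$ and $\HHH^1(\cI_C(5))=0$, and the space
$W:=\HHH^0(\cI_C(5))$ has dimension $7$ for $g=12$ and $3$ for $g=13$.
\end{enumerate}
Indeed, $\rho(g,4,g+1)=g-15<0$ gives $\hhh^0(\cO_C(1)(p))=\hhh^0(\cO_C(1))=4$
for every $p\in C$, and \ref{a} follows by Riemann--Roch. Property \ref{b} is
the Gieseker--Petri theorem. For $k\geq 2$ the degree of $\cO_C(k)$ exceeds
$2g-2$, so $\hhh^0(\cO_C(k))=(k-1)g+1$. Thus \ref{c} follows from maximal
rank, as $3g+1>35=\hhh^0(\cO(4))$ and $4g+1<56=\hhh^0(\cO(5))$.

\subsection{Degeneracy loci}\label{sec:deg}

Let $U=\CC^3$, let $\PP^2$ be the space of lines in $U$, and put
$P=\PP^3\times\PP^2$. Let $E$ be a vector bundle of rank $4$ on $\PP^3$. We
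identify morphisms $\sigma\colon U\otimes\cO\to E$ with linear maps
$U\to\HHH^0(E)$, and also with sections of $E\boxtimes\cO_{\PP^2}(1)$. The
zero scheme of such a section is
\[
Z(\sigma)=\{(p,[u])\in P \mid \sigma(u)(p)=0\}=\Proj\Sym(\coker\sigma^\vee).
\]
In particular, if $\coker\sigma^\vee$ is a line bundle $M$ on a curve, then
$Z(\sigma)$ is the graph of the map from that curve to $\PP^2$ defined by the
surjection $U^\vee\otimes\cO\to M$.

\begin{definition}
Four points $z_i=(p_i,[u_i])\in P$ are \emph{independent for $E$} if the map
\begin{equation}\label{ev}
\Hom(U,\HHH^0(E))\longrightarrow\bigoplus_{i=1}^4E|_{p_i},\qquad
\tau\longmapsto\bigl(\tau(u_i)(p_i)\bigr)_i
\end{equation}
is surjective.
\end{definition}

The kernel of \eqref{ev} consists of those $\tau$ for which $Z(\tau)$
contains $z_1,\dots,z_4$.

\section{On the unirationality of $\cM_{12,n}$ and $\cM_{13,n}$}

Table \ref{table} compares Theorem \ref{main} with the earlier results. The
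proof has three steps: we write $C$ in the form $Z(\sigma)$, we find four
independent points on it, and we let all the data vary.

\begin{table}[h!bt]
\centering
\begin{tabular}{l|cc}\toprule
 & $g=12$ & $g=13$\\ \midrule
unirational, \cite{Sernesi,ChangRan,BCF} & $n\leq 1$ & $n=0$\\
unirational, \cite{KT} & $n\leq 4$ & $n\leq 3$\\
unirational, Theorem \ref{main} & $n\leq 4$ & $n\leq 4$\\
uniruled, \cite{AgostiniBarros} & $n\leq 7$ & $n\leq 4$\\ \bottomrule
\end{tabular}
\caption{results on $\cM_{g,n}$ in genus $12$ and $13$.\label{table}}
\end{table}

\subsection{Chang and Ran's construction}\label{sec:CR}

Consider the following vector bundles on $\PP^3$, which depend only on $g$:
\[
F=\begin{cases}
\cO(2)^7 & \text{if } g=12,\\
T_{\PP^3}(1)\oplus\cO(2)^5 & \text{if } g=13,
\end{cases}
\qquad\qquad G=\cO(3)^{g-9}.
\]

\begin{proposition}\label{bundle}
There are a surjection $\varphi\colon F\to G$, with kernel $E$ of rank $4$,
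and an exact sequence
\begin{equation}\label{serre}
0\to U\otimes\cO\xrightarrow{\ \sigma\ }E\to\cI_C(5)\to 0.
\end{equation}
The map $\HHH^0(\varphi)$ is surjective, and $Z(\sigma)\cong C$ is the graph
of the map $C\to\PP^2$ given by the complete linear system $|\omega_C(-1)|$.
\end{proposition}

\begin{proof}
Let $S=\CC[x_0,\dots,x_3]$. The $S$-module $R=\bigoplus_k\HHH^0(\cO_C(k))$ is
Cohen--Macaulay of dimension $2$, so its minimal free resolution has the form
\[
0\to A_2\to A_1\to A_0\to R\to 0.
\]
Applying $\Hom_S(-,S(-4))$ turns generators of degree $j$ into generators of
degree $4-j$, and yields the minimal free resolution of
$\omega_R:=\Ext^2_S(R,S(-4))=\bigoplus_k\HHH^0(\omega_C(k))$.

We examine both modules in low degrees. By \ref{a} and \ref{c}, the map
$S_k\to R_k$ is bijective for $k\leq 1$ and injective for $k=2$. Hence, in
degrees $\leq 2$, the module $R$ has one generator of degree $0$, $g-9$
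generators of degree $2$, and no relations. The module $\omega_R$ vanishes in
degrees $\leq-2$. By \ref{a} and \ref{b}, in degrees $\leq 0$ it has three
generators of degree $-1$, $g-12$ generators of degree $0$, and no relations.

So every generator of $A_1$ has a degree $j$ with $j\geq 3$ and $4-j\geq 1$,
that is, $j=3$. By minimality of the two resolutions, the generators of $A_2$
have degree $\geq 4$ and those of $A_0$ have degree $\leq 2$. We have
therefore already listed all the generators of $\omega_R$ and $R$. Counting
ranks gives $A_1=S(-3)^{2g-17}$. After sheafifying and twisting, we obtain
exact sequences whose first maps are dual to each other:
\begin{gather}
0\to\cO^3\oplus\cO(1)^{g-12}\to\cO(2)^{2g-17}\to\cO(5)\oplus G
 \to\cO_C(5)\to 0,\label{res}\\
\cO(-2)^{2g-17}\to\cO^3\oplus\cO(-1)^{g-12}\to\omega_C(-1)\to 0.
 \label{dualres}
\end{gather}

We use the following observation twice. If
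$\mathcal{A}\to\mathcal{B}\oplus\mathcal{B}'\to\mathcal{Q}$ is exact and
$\mathcal{B}\to\mathcal{Q}$ is surjective, then $\mathcal{A}\to\mathcal{B}'$
is surjective and its kernel maps onto $\ker(\mathcal{B}\to\mathcal{Q})$.

In \eqref{dualres}, the map $\cO^3\to\omega_C(-1)$ is given by a basis of
$\HHH^0(\omega_C(-1))$, so it is surjective by \ref{a}. Hence
$\cO(-2)^{2g-17}\to\cO(-1)^{g-12}$ is surjective. Its kernel is $F^\vee$.
This is clear for $g=12$. For $g=13$ the map is given by nine linear forms
with no common zero, which in a suitable basis are $x_0,\dots,x_3,0,\dots,0$,
and the Euler sequence applies. We get an exact sequence
\begin{equation}\label{cokernel}
F^\vee\xrightarrow{\ \sigma^\vee\ }\cO^3\to\omega_C(-1)\to 0,
\end{equation}
and dividing the first two terms of \eqref{res} by $\cO(1)^{g-12}$ gives the
exact sequence
\[
0\to\cO^3\xrightarrow{\ \sigma\ }F\to\cO(5)\oplus G\to\cO_C(5)\to 0.
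\]
Since $\cO(5)\to\cO_C(5)$ is surjective, so is the component
$\varphi\colon F\to G$, and its kernel $E$ fits into \eqref{serre}. From
\eqref{serre} and \ref{c} we get $\HHH^1(E)=0$, so $\HHH^0(\varphi)$ is
surjective. Finally, $F^\vee\to E^\vee$ is surjective, so the description of
$Z(\sigma)$ follows from \eqref{cokernel} and Section \ref{sec:deg}.
\end{proof}

\subsection{Imposing four points}\label{sec:points}

For $p\in C$, let $d_p\colon W\to\cI_C(5)|_p\cong\CC^2$ be the evaluation
map. Its kernel $W_p$ is the space of quintics which contain $C$ and are
singular at $p$.

\begin{lemma}\label{bezout}
Let $W'\subset W$ be a hyperplane. Then the restriction of $d_p$ to $W'$ is
surjective for a general $p\in C$.
\end{lemma}

\begin{proof}
Choose linearly independent $f,f'\in W'$. If $g=12$, then $\dim W'=6$, and we
choose them so that they also vanish at three non-collinear points outside
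$C$. By \ref{c}, the curve $C$ lies on no surface of degree $\leq 4$. Hence
$f$ and $f'$ are irreducible, and they cut out a scheme $Y\supset C$ of pure
dimension one and degree $25$.

Suppose that $Y$ has multiplicity at least $2$ along $C$. Then its other
components have total degree at most $25-2g$. For $g=13$ this is negative.
For $g=12$ it leaves at most a line, which cannot contain the three chosen
points. Thus $Y$ has multiplicity one along $C$, which means that $f$ and
$f'$ generate $\cI_C(5)$ at a general point of $C$.
\end{proof}

\begin{proposition}\label{independent}
With $E$ and $\sigma$ as in Proposition \ref{bundle}, the curve $Z(\sigma)$
contains four points which are independent for $E$.
\end{proposition}

\begin{proof}
Choose general points $z_i=(p_i,[u_i])\in Z(\sigma)$, $i=1,\dots,4$, one
after the other. The image of $Z(\sigma)$ in $\PP^2$ is not contained in a
line, so no three of the $[u_i]$ are collinear. After rescaling,
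$u_1,u_2,u_3$ is a basis of $U$ and $u_4=u_1+u_2+u_3$.

By Lemma \ref{bezout}, each $d_{p_i}$ is surjective, so $W_{p_1}$ has
codimension $2$ in $W$. The lemma also shows that $W'+W_p=W$ for any given
hyperplane $W'$ and a general $p$. Adding a general $W_p$ therefore enlarges
any given proper subspace of $W$, and so
\begin{equation}\label{span}
W_{p_1}+W_{p_2}+W_{p_3}=W.
\end{equation}

Let $K_i\subset\HHH^0(E)$ be the space of sections vanishing at $p_i$. From
\eqref{serre} we get exact sequences, compatible with evaluation at $p_i$,
\[
0\to U\xrightarrow{\ \sigma\ }\HHH^0(E)\to W\to 0,\qquad
U\to E|_{p_i}\to\cI_C(5)|_{p_i}\to 0.
\]
Since $d_{p_i}$ is surjective, so is $\HHH^0(E)\to E|_{p_i}$. Moreover $K_i$
maps onto $W_{p_i}$, because any lift of an element of $W_{p_i}$ can be
corrected by an element of $\sigma(U)$ so as to vanish at $p_i$. By
\eqref{span}, the sum $K_1+K_2+K_3$ maps onto $W$. It also contains
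$\sigma(U)$, since $\sigma(u_i)\in K_i$. Hence
\[
K_1+K_2+K_3=\HHH^0(E).
\]

Now let $e_i\in E|_{p_i}$, $i=1,\dots,4$, be arbitrary. Choose sections $s_i$
with $s_i(p_i)=e_i$, and write $s_4-s_1-s_2-s_3=k_1+k_2+k_3$ with
$k_i\in K_i$. Define $\tau\colon U\to\HHH^0(E)$ by $\tau(u_i)=s_i+k_i$ for
$i=1,2,3$. Then $\tau(u_4)=s_4$, so $\tau(u_i)(p_i)=e_i$ for all four
indices.
\end{proof}

\subsection{The unirationality of $\cM_{12,4}$ and $\cM_{13,4}$}
\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main}]
Forgetting points is a dominant map, so we may assume $n=4$.

Let $\Phi$ be the open subset of the vector space $\Hom(F,G)$ on which both
$\varphi$ and $\HHH^0(\varphi)$ are surjective. The kernels $E_\varphi$ form
a vector bundle of rank $4$ on $\Phi\times\PP^3$, and the spaces
$\HHH^0(E_\varphi)=\ker\HHH^0(\varphi)$ form a vector bundle on $\Phi$. Hence
\[
\cV=\{(\varphi,\sigma)\mid\varphi\in\Phi,\
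\sigma\in\Hom(U,\HHH^0(E_\varphi))\}
\]
is a vector bundle over $\Phi$, and in particular it is smooth and
irreducible.

The schemes $Z(\sigma)$ are the fibres of a closed subscheme
$\cZ\subset\cV\times P$, locally defined by four equations. Let
$\cV^\circ\subset\cV$ be the locus where the fibre is a smooth connected
curve of genus $g$. Since $\dim P=5$, the Jacobian criterion shows that the
proper map $\cZ\to\cV$ is smooth along every such fibre, hence over a
neighbourhood of its image. Connectedness and genus are locally constant in
smooth proper families. So $\cV^\circ$ is open, and $\cZ$ is a smooth family
of curves over it. By Proposition \ref{bundle}, the general curve of genus
$g$ occurs in this family. Its fourth fibre power
\[
X=\{(\varphi,\sigma,z_1,\dots,z_4)\mid(\varphi,\sigma)\in\cV^\circ,\
z_i\in Z(\sigma)\}
\]
is therefore smooth and irreducible, and the moduli map
$X\dashrightarrow\cM_{g,4}$ is dominant.

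It remains to see that $X$ is rational, which we do by choosing the points
before $\sigma$. Let $B\subset\Phi\times P^4$ be the open set of tuples
$(\varphi,z_1,\dots,z_4)$ such that the $z_i$ are independent for
$E_\varphi$. Over $B$, the kernels of the maps \eqref{ev} form a vector
bundle
\[
\mathcal{K}=\{(\varphi,\sigma,z_1,\dots,z_4)\in\cV\times P^4\mid
(\varphi,z_1,\dots,z_4)\in B,\ z_i\in Z(\sigma)\}.
\]
The intersection $X\cap\mathcal{K}$ is open both in $X$ and in $\mathcal{K}$,
and it is non-empty by Proposition \ref{independent}. Thus $X$ is birational
to $\mathcal{K}$, a vector bundle over the rational variety $B$.
\end{proof}

\begin{remark}
Each marked point imposes four linear conditions on $\Hom(U,\HHH^0(E))$,
which has dimension $30$ for $g=12$ and $18$ for $g=13$. In genus $13$, four
points are therefore the limit of the method. In genus $12$ the count leaves
room for seven points, but we have not proved independence for more than
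four.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AgostiniBarros} D.~Agostini and I.~Barros, \emph{Pencils on surfaces
with normal crossings and the Kodaira dimension of $\overline{\cM}_{g,n}$},
arXiv:2008.12826.

\bibitem{ACM} C.~Anghel, I.~Coand\u{a} and N.~Manolache, \emph{On the vector
bundles from Chang and Ran's proof of the unirationality of $\cM_g$,
$g\leq 13$}, arXiv:1711.06060.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem{BCF} E.~Ballico, G.~Casnati and C.~Fontanari, \emph{On the
birational geometry of moduli spaces of pointed curves}, Forum Math.
\textbf{21} (2009), 935--950.

\bibitem{BallicoEllia} E.~Ballico and Ph.~Ellia, \emph{Beyond the maximal
rank conjecture for curves in $\PP^3$}, in: Space curves, Lecture Notes in
Math. \textbf{1266}, Springer, 1987, 1--23.

\bibitem{Barros} I.~Barros, \emph{Geometry of the moduli space of $n$-pointed
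K3 surfaces of genus 11}, Bull. Lond. Math. Soc. \textbf{50} (2018),
1071--1084.

\bibitem{ChangRan} M.-C.~Chang and Z.~Ran, \emph{Unirationality of the moduli
spaces of curves of genus 11, 13 (and 12)}, Invent. Math. \textbf{76} (1984),
41--54.

\bibitem{EisenbudHarrisDivisors} D.~Eisenbud and J.~Harris, \emph{Divisors on
general curves and cuspidal rational curves}, Invent. Math. \textbf{74}
(1983), 371--418.

\bibitem{EisenbudHarrisKodaira} D.~Eisenbud and J.~Harris, \emph{The Kodaira
dimension of the moduli space of curves of genus $\geq 23$}, Invent. Math.
\textbf{90} (1987), 359--387.

\bibitem{Geiss} F.~Gei\ss, \emph{The unirationality of Hurwitz spaces of
hexagonal curves of small genus}, Ph.D. thesis, Universit\"at des Saarlandes,
2013.

\bibitem{Gieseker} D.~Gieseker, \emph{Stable curves and special divisors:
Petri's conjecture}, Invent. Math. \textbf{66} (1982), 251--275.

\bibitem{HarrisMumford} J.~Harris and D.~Mumford, \emph{On the Kodaira
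dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982),
23--88.

\bibitem{KT} H.~Keneshlou and F.~Tanturri, \emph{On the unirationality of
moduli spaces of pointed curves}, arXiv:2003.07888.

\bibitem{Larson} E.~Larson, \emph{The Maximal Rank Conjecture},
arXiv:1711.04906.

\bibitem{Logan} A.~Logan, \emph{The Kodaira dimension of moduli spaces of
curves with marked points}, Amer. J. Math. \textbf{125} (2003), 105--138.

\bibitem{Sernesi} E.~Sernesi, \emph{L'unirazionalit\`a della variet\`a dei
moduli delle curve di genere dodici}, Ann. Scuola Norm. Sup. Pisa Cl. Sci.
\textbf{8} (1981), 405--439.

\bibitem{Verra} A.~Verra, \emph{The unirationality of the moduli spaces of
curves of genus 14 or lower}, Compos. Math. \textbf{141} (2005), 1425--1444.

\end{thebibliography}

\end{document}
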